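\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\cT}{{\cal T}}
\newcommand{\cR}{{\cal R}}
\begin{document}

\title{Tunneling in a One-Dimensional Electron Gas with Backscattering:\\
Two Orders beyond the Leading Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When electron-electron backscattering is included, the conductance of a spin-$\frac12$ wire with a barrier of arbitrary strength has been known only in the leading logarithm approximation. We derive the renormalization group equation for this conductance through third order in the interaction. Its solution has a relative error cubic in the interaction, uniformly in the barrier strength and down to zero temperature. One consequence survives at arbitrarily weak interaction. The temperature of the conductance maximum, independent of the barrier in the leading approximation, obeys the universal law $T_{\max}=T_*\exp(-hG_{\max}/e^2)$.
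\end{abstract}

\maketitle

A single defect in a clean quantum wire is one of the simplest probes of electron correlations in one dimension. Interaction makes its conductance depend on temperature, and the Luttinger model predicts power laws for very weak and for very strong barriers \cite{Kane}. A real barrier usually lies between these limits. Real electrons also have spin and can backscatter off each other. The Luttinger model omits this process, whose amplitude decreases only logarithmically on cooling.

Matveev, Yue, and Glazman \cite{MYG} treated both features by summing the leading logarithms. They found that backscattering can make $G(T)$ non-monotonic, with a maximum at a temperature that does not depend on the barrier. Higher accuracy has since been reached for models without backscattering. Exact solutions exist for spinless electrons \cite{FLS} and for electrons with spin \cite{LSS}, and Aristov and W\"olfle \cite{AW} carried the spinless renormalization group (RG) to three loops. Subleading logarithms are also known for bulk correlators of the Heisenberg chain \cite{LT}. For transport with backscattering, the treatments known to us, including those of junctions \cite{junctions} and of lattice wires \cite{fRG}, are controlled only in the leading order.

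Here we obtain the next two orders, Eqs.~(\ref{main}) and (\ref{mainw}), for any barrier. We first show that each order of the RG equation is a polynomial of bounded degree in the conductance. Through third order, this leaves three quantities to be found: the scaling rates of a cut wire and of a uniform wire, and one further coefficient. We calculate them in turn and then apply the result to the maximum of $G(T)$. The derivation is within renormalized perturbation theory. Its only special inputs are two published zero-temperature series, quoted in Eq.~(\ref{series}).

Consider a short spin-independent barrier in a wire that is much longer than the thermal length and is joined adiabatically to non-interacting leads. We set $\hbar=k_B=1$, exclude umklapp processes, and drop powers of $T/D$, where $D$ is the bandwidth. Charge and spin are then coupled only at the barrier, so both velocities can be scaled to unity. In terms of the incoming and outgoing electrons of the half-wires $j=1,2$,
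\begin{equation}
H_{\rm int}=-4\pi\sum_{j}\sum_{a=c,x,y,z}w_a\int_0^\infty dx\,
J^a_{j,\rm in}J^a_{j,\rm out}.
\label{H}
\end{equation}
Here $J^c$ is half the particle density and $J^{x,y,z}$ are the spin densities. The physical case is $w_x=w_y=w_z=w$, $w_c=-u$, but unequal spin couplings will be a useful tool. To first order $w=\alpha_1$ and $u=2\alpha_2-\alpha_1$, where $\alpha_1=V(2k_F)/2\pi v_F$ and $\alpha_2=V(0)/2\pi v_F$ are set by the interaction potential. Beyond first order we define $u=-\ln K$, with $K$ the exact Luttinger parameter of the charge mode. The running coupling $w$ is defined below, and $\alpha$ denotes the common magnitude of the couplings. We write
\begin{equation}
G=\frac{e^2}{\pi}\cT,\qquad \cR=1-\cT,\qquad
\lambda=\ln\frac{\cT}{\cR},\qquad l=\ln\frac DT .
\end{equation}
In this notation the result of Ref.~\cite{MYG} is $d\lambda/dl=3w-u$, $dw/dl=-2w^2$.

The barrier acts as a rotation of the half-wire index \cite{AW}. This is simplest in a Majorana representation of the kind used for the two-channel Kondo problem \cite{Majorana}. The total charge decouples, and the other fifteen fermion bilinears are bilinears of six Majorana fields $\xi^{c,x,y,z}$, $\chi_c$, $\chi_s$. The total spin densities involve only $\xi^{x,y,z}$, while
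\begin{equation}
J_1^c-J_2^c=i\xi^c\chi_c,\qquad J_1^a-J_2^a=i\xi^a\chi_s\quad(a=x,y,z).
\end{equation}
After the scattering phases are absorbed into the fields, a barrier with bare transmission $\cT_b=\sin^2(\theta/2)$ leaves the $\xi$'s unchanged and gives
\begin{equation}
\chi_s^{\rm out}=\chi_s\cos\theta+\chi_c\sin\theta,\qquad
\chi_c^{\rm out}=\chi_c\cos\theta-\chi_s\sin\theta .
\label{rot}
\end{equation}
We regularize Eq.~(\ref{H}) by smearing the vertices and switching them off near the barrier, in the same way for all $a$.

The state of the incoming fields, which carries the bias and the temperature, does not depend on $\theta$. Each vertex contains at most one rotated field, and so does the current operator. The $k$th-order correction to the current is therefore a trigonometric polynomial in $\theta$ of degree at most $k+1$. It is even, since the sign of $\theta$ is a choice of phases, and so it is a polynomial of degree at most $k+1$ in $\cT_b$. It vanishes for a cut wire, $\cT_b=0$. It also vanishes at $\cT_b=1$, where the numbers of left and right movers are conserved \cite{leads}. Passing to $\lambda$, we obtain
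\begin{equation}
\lambda=\lambda_b+\sum_{k\ge1}F_k(\cT_b),\qquad \deg F_k\le k-1 .
\label{poly}
\end{equation}
This bound on the degree is preserved when the series is differentiated with respect to $l$ and $\cT_b$ is eliminated in favor of $\cT$. The RG equation thus has the form
\begin{equation}
\frac{d\lambda}{dl}=\gamma_0\cR+\gamma_1\cT+q\,\cT\cR ,
\label{form}
\end{equation}
where $q$ starts at third order and is independent of $\cT$ at that order.

The rates $\gamma_0$ and $\gamma_1$ follow from the golden rule. Let $s(\tau)=\sin(\pi T\tau)/\pi T$. For $\cT\to0$ and $\cT\to1$, respectively,
\begin{equation}
\cT\propto\frac1T\int dt'\,s^{-1/K}C_0,\qquad
\cR\propto\frac1T\int dt'\,s^{-K}C_1,\qquad \tau=\frac1{2T}+it' .
\label{golden}
\end{equation}
The powers of $s$ are the exact charge correlators. The function $C_0(\tau)$ is the product of the spin parts of the electron Green functions at the two ends of the cut wire. The function $C_1(\tau)$ is the spin part of the $2k_F$ density correlator in the uniform wire. At $T=0$ we describe them by
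\begin{equation}
\eta_0=\frac{d\ln[rC_0(r)]}{d\ln r},\qquad
\eta_1=-\frac{d\ln[rC_1(r)]}{d\ln r}.
\end{equation}

Following Refs.~\cite{Zam,LT}, we approach the isotropic point from the case $w_x=w_y\equiv w_\perp$. The spin action is then that of a free boson, with $\langle e^{i\Phi(z)}e^{-i\Phi(0)}\rangle=|z|^{-K_s}$, plus the term $(\mu/2\pi)\int d^2z\cos2\Phi$. We take $\epsilon=2-2K_s$ small and positive. Then $C_1$ is the correlator of $\cos\Phi$. At a cut end $\Phi$ is pinned at a multiple of $\pi$, and the electron operator shifts it by $\pi$. At $\mu=0$ one has $C_1=s^{-K_s}$ and $C_0=s^{-1/K_s}$.

The conformal map $t+i\varphi=\ln[s(z-\tau)/s(z)]$ sends the two operators to $t=\mp\infty$. It turns the uniform wire into a cylinder and each half-wire into the strip $0<\varphi<\pi$. The coupling becomes $\mu(s\Omega)^\epsilon$, where $s=s(\tau)$ and
\begin{equation}
\Omega=\exp\Big[-|t|+2\sum_{n\ge1}\frac{e^{-n|t|}}{n}\cos n\varphi\,\cos n\pi T\tau\Big].
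\label{Omega}
\end{equation}
Relative to the vacuum, $\langle\cos2\Phi\rangle$ equals $\frac12$ on the cylinder. On the strip, where the classical field is $\Phi=\varphi$, it equals $(\cos2\varphi-1)(2\sin\varphi)^{-2K_s}$. The function $\ln(2\sin\varphi)$ has mean zero and mean square $\pi^2/12$. The first-order corrections are therefore
\begin{equation}
\delta\ln C_1=-\frac{\mu s^\epsilon}{\epsilon}\big[1+O(\epsilon^3)\big],\qquad
\delta\ln C_0=\frac{\mu s^\epsilon}{\epsilon}
\Big[1+\frac{\pi^2\epsilon^2}{24}+O(\epsilon^3)\Big].
\label{first}
\end{equation}

Symmetry extends these results to three independent couplings. All quantities are symmetric under permutations of $x,y,z$. In the uniform wire, a rotation of the left movers by $\pi$ about one axis also reverses the signs of the other two couplings. Through third order, the redefinitions that respect both symmetries add to $w_x$ multiples of $w_x^3$, $w_yw_z$, and $w_x(w_y^2+w_z^2)$. We fix these three constants by requiring
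\begin{equation}
w_z(r)=\ln K_s+O(\mu^2),\qquad w_\perp(r)=\tfrac12\mu r^\epsilon+O(\mu^3).
\label{scheme}
\end{equation}
The symmetries and Eqs.~(\ref{first}) and (\ref{scheme}) then leave only three unknown numbers $b$, $b_0$, $b_1$:
\begin{align}
\frac{dw_x}{d\ln r}&=-2w_yw_z-w_x(w_y^2+w_z^2)
-w_yw_z\big[\tfrac13(w_y^2+w_z^2)+b\,w_x^2\big],\label{xyz}\\
\eta_1&=\sum_a(e^{w_a}-1)+b_1w_xw_yw_z,\label{eta1}\\
\eta_0&=\sum_a(1-e^{-w_a})+\frac{\pi^2}{6}\sum_{a\ne a'}w_a^2w_{a'}+b_0w_xw_yw_z .
\label{eta0}
\end{align}
The sums run over $x,y,z$, and the last two formulas hold through third order. The rotation about the $x$ axis turns $\cos\Phi$ into the $x$ component of the $2k_F$ spin density. The corresponding exponent is therefore $\eta_N=\eta_1(w_x,-w_y,-w_z)$.

To find the three numbers we go to order $\mu^2$. Equation (\ref{xyz}) gives $w_z-\ln K_s=-w_\perp^2(1+w_z+bw_z^2/2)/\epsilon$. Since $K_s=1-\epsilon/2$, the terms of order $w_\perp^2$ must be
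\begin{align}
\delta\eta_1/w_\perp^2&=-\epsilon^{-1}+2-\big[\tfrac18(b+1)+\tfrac12b_1\big]\epsilon,\nonumber\\
\delta\eta_N/w_\perp^2&=\epsilon^{-1}+1+\big[\tfrac18(b-1)-\tfrac12b_1\big]\epsilon,\label{predict}\\
-\delta\eta_0/w_\perp^2&=\epsilon^{-1}+1+\big[\tfrac18(b-1)+\tfrac16\pi^2+\tfrac12b_0\big]\epsilon .\nonumber
\end{align}

We now calculate these terms directly. The connected correlator of two perturbations, with its vacuum value subtracted, decays exponentially in $t_1-t_2$. Its integral has a pole in $\epsilon$ only from coinciding points, and the residue is independent of $\varphi$. Hence the harmonics in Eq.~(\ref{Omega}), and the variation of $e^{-\epsilon|t|}$ between the two points, change $\ln C$ only by $O(\epsilon\mu^2)$. To this accuracy each cylinder or strip contributes $-E\int dt\,e^{-2\epsilon|t|}=-E/\epsilon$ to $\ln C$. Here $E\propto r^{2\epsilon}$ is the second-order level shift at the constant coupling $2w_\perp$. Thus $\delta\eta_{1,N}=2E$ and $\delta\eta_0=-4E$, up to $O(\epsilon^2w_\perp^2)$.

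On the cylinder
\begin{equation}
2E=-\frac{w_\perp^2}{\pi}\int dt\,d\varphi\,\big[W(X-1)-X_\infty\big],\qquad
W=\Big|2\sinh\frac{t+i\varphi}{2}\Big|^{-4K_s}.
\end{equation}
For $\eta_1$ one has $X=\cosh2K_st$, and $X_\infty=\frac12$ removes the disconnected part. For $\eta_N$ one has $X=\cos2\varphi$ and $X_\infty=0$. With $Q(x)=\Gamma(x)/\Gamma(1-x)$, the complex beta integral, continued analytically, gives
\begin{equation}
\int W\cosh2yt=\pi Q(K_s+y)Q(K_s-y)Q(1-2K_s),\qquad
\int W\cos2\varphi=\frac{K_s^2}{(1-K_s)^2}\int W .
\end{equation}
In particular, $\int W=-\pi\epsilon/[4(1-\epsilon)^2]+O(\epsilon^4)$. Subtracting $X_\infty$ amounts to dropping the pole at $y=K_s$, which leaves $-\pi[\psi(2-\epsilon)+\psi(\epsilon-1)-2\psi(1)]$, with $\psi$ the digamma function. We find
\begin{equation}
\delta\eta_1/w_\perp^2=-\epsilon^{-1}+2+\tfrac74\epsilon,\qquad
\delta\eta_N/w_\perp^2=\epsilon^{-1}+1+\epsilon .
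\label{cyl}
\end{equation}

On the strip the method of images gives
\begin{equation}
4E=\frac{2w_\perp^2}{\pi^2}\int
\frac{dt\,d\varphi_1d\varphi_2}{(4\sin\varphi_1\sin\varphi_2)^{2-\epsilon}}
\Big[(\rho^{-2K_s}-1)\sin^2\varphi_-+(\rho^{2K_s}-1)\sin^2\varphi_+\Big],
\label{strip}
\end{equation}
where $\varphi_\pm=\varphi_1\pm\varphi_2$ and $\rho=(\cosh t-\cos\varphi_-)/(\cosh t-\cos\varphi_+)$. First omit the factor $(4\sin\varphi_1\sin\varphi_2)^\epsilon$. Map the strip to the unit disk so that point 1 is at the center and point 2 is at $Z$. Then $\rho=|Z|^2$, and the measure $dt\,d\varphi_2/(2\sin\varphi_2)^2$ becomes $\pi d\rho/(1-\rho)^2$ times an average over $\arg Z$. Also $e^{-2i\varphi_-}=h(Z)h(\bar Z)$, with $h(Z)=(1-Ze^{-i\varphi_1})/(1-Ze^{i\varphi_1})$. Expanding $h$ in powers of $Z$, we obtain the angular averages
\begin{align}
\overline{\sin^2\varphi_-}&=2\sin^2\varphi_1\Big[\rho+\sum_{n\ge1}\rho^{n+1}\cos2n\varphi_1\Big],\nonumber\\
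\overline{\sin^2\varphi_+}&=2\sin^2\varphi_1\Big[1+\sum_{n\ge1}\rho^{n-1}\cos2n\varphi_1\Big].
\end{align}
The harmonics drop out on integration over $\varphi_1$, and $4E/w_\perp^2$ becomes
\begin{align}
\int_0^1d\rho\,\frac{\rho^{\epsilon-1}+\rho^{2-\epsilon}-\rho-1}{(1-\rho)^2}
&=(2-\epsilon)\psi(3-\epsilon)-(1-\epsilon)\psi(\epsilon)-\psi(2)\nonumber\\
&=\epsilon^{-1}+1+(1-\pi^2/2)\epsilon+O(\epsilon^2).
\end{align}

Now restore the omitted factor and expand it in $\epsilon$. At $K_s=1$ the harmonics cancel between the two terms of Eq.~(\ref{strip}), so the integrand in $\varphi_1$ is constant up to $O(\epsilon)$. The linear term therefore contributes only $O(\epsilon^2)$, because $\ln(2\sin\varphi_1)$ has zero mean. The quadratic term matters only at the pole, where $\varphi_1=\varphi_2$, and adds $\pi^2\epsilon/6$. Hence
\begin{equation}
-\delta\eta_0/w_\perp^2=\epsilon^{-1}+1+(1-\pi^2/3)\epsilon .
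\label{str}
\end{equation}

The poles and the constant terms in Eqs.~(\ref{cyl}) and (\ref{str}) agree with Eq.~(\ref{predict}), where they contain no adjustable numbers. The terms linear in $\epsilon$ give $b=b_1=-3$ and $b_0=3-\pi^2$. The first two values reproduce the known expansion for the Heisenberg chain \cite{check}. At the isotropic point
\begin{equation}
\eta_0=3w-\tfrac32w^2+\tfrac72w^3,\qquad
\eta_1=3w+\tfrac32w^2-\tfrac52w^3 .
\label{etas}
\end{equation}

We can now return to finite temperature. At fixed $s$, the correlators do not depend on $T\tau$ at $\mu=0$. By Eq.~(\ref{first}), they do not depend on it at orders $\mu$ and $\mu\epsilon$ either. These terms determine any symmetric polynomial of degree two in $w_{x,y,z}$. Through second order, therefore, $C_{0,1}$ are the zero-temperature functions taken at $r=s$. A finite third-order deviation affects $\gamma_{0,1}$ only in fourth order.

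In Eq.~(\ref{golden}) we have $s=\cosh(\pi Tt')/\pi T$. With the free-electron weight $s^{-2}dt'$,
\begin{equation}
\langle s^{-y}\rangle=(2\pi T)^y\,\frac{\Gamma^2(1+y/2)}{\Gamma(2+y)} .
\label{avg}
\end{equation}
So $\ln s$ has mean $1-\ln2\pi T$ and variance $\sigma=1-\pi^2/12$. From now on $w$ is taken at $\ln r=1-\ln2\pi T$. Put $\kappa_0=1-K^{-1}+\eta_0$ and $\kappa_1=K-1+\eta_1$. The cumulant expansion of Eq.~(\ref{golden}) gives $\gamma_{0,1}=\kappa_{0,1}+\sigma(\kappa''/2\pm\kappa\kappa')$, with primes denoting $d/dl$. In the last term it suffices to use $\kappa=3w-u$, so
\begin{equation}
\gamma_{0,1}=\kappa_{0,1}+\sigma\big[12w^3\mp6w^2(3w-u)\big]+O(\alpha^2w^2).
\label{gammas}
\end{equation}
The remainder contains $w^2$ because the charge exponents are exact and $dw/dl=O(w^2)$.

It remains to find $q$. It multiplies the highest power of $\cT$, so only the highest harmonic in $\theta$ matters at each order. Vertices made of $\xi$'s alone then drop out. By Eq.~(\ref{rot}), the $e^{i\theta}$ components of $\chi_s^{\rm out}$ and $\chi_c^{\rm out}$ are $\zeta/2$ and $i\zeta/2$, where $\zeta=\chi_s-i\chi_c$. Since $\langle\zeta\zeta\rangle=0$, every $\zeta$ is contracted with an incoming $\chi$. Since also $\langle\chi_c\,i\zeta\rangle=\langle\chi_s\zeta\rangle$, the four remaining vertices enter the vacuum diagrams in the same way. The flow of $\lambda_b$ that compensates a change of the cutoff can be read off from these diagrams, through the entropy. Its coefficient $q_b$, defined as in Eq.~(\ref{form}), is thus a symmetric cubic in all four couplings.

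The current singles out $\xi^c$, and so $q$ differs from $q_b$. Let $p=w_x+w_y+w_z$ and $P=w_c+p$. In Eq.~(\ref{poly}) we have $F_1=P(l+{\rm const})$, and we choose $T/D$ so that $F_1=0$. Writing $F_2={\rm const}-f\cT_b$ and changing variables from $\lambda_b$ to $\lambda$, we get
\begin{equation}
q=q_b-Pf,\qquad
f=f_0\sum_aw_a^2+2\sigma w_cp+2\sigma'(w_xw_y+w_yw_z+w_zw_x),
\label{qf}
\end{equation}
where the sum now includes $a=c$. The form of $f$ follows from Eq.~(\ref{golden}), which gives $F_2$ at $\cT_b=0$ and $1$. Those formulas treat $w_c$ and $w_z$ alike, so all squares have the same coefficient $f_0$. Because the charge and spin correlators factorize, the mixed terms at the two ends are the covariances $\pm\sigma w_cp$.

Next consider terms in which all vertices carry different spin indices. Each $\xi^a$ is then contracted with itself, and $\chi_s$ moves in a static potential proportional to $pT/\sinh2\pi Tx$. This is the conformal image of a $1/x$ potential, so $\chi_s$ is a Gaussian field with boundary correlator $s^{p-1}$. Summing the multiple reflections gives the reflection amplitude $(1-z)/(1+z)$ for $\chi_c$ at frequency $2\pi T\nu$. Consequently
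\begin{equation}
\cT=\frac\pi2\int\frac{d\nu}{\cosh^2\pi\nu}\,\frac{z}{1+z},\qquad
z\propto e^{\lambda_b+pl}\,
\frac{\Gamma(\frac{1-p}2-i\nu)}{\Gamma(\frac{1+p}2-i\nu)} .
\label{free}
\end{equation}
Here $\lambda_b$ flows at the constant rate $p$. Hence $q_b$ has no term $w_xw_yw_z$, and by symmetry no product of any three different couplings. Expansion of Eq.~(\ref{free}) shows that its $f$ is the second cumulant of $\ln z$. The logarithm of the ratio of gamma functions is odd in $p$, and by Barnes's lemma the average of the ratio is $\cos(\pi p/2)\Gamma^2(1-p/2)/(1-p)$. The cumulant is therefore $(1-\pi^2/6)p^2$, so that $\sigma'=1-\pi^2/6$. Two constants are left:
\begin{equation}
q=k_1\sum_aw_a^3+k_2\sum_{a\ne a'}w_a^2w_{a'}
-2P\big[\sigma w_cp+\sigma'(w_xw_y+w_yw_z+w_zw_x)\big].
\label{qgen}
\end{equation}

They are fixed by two solved models with $w_\perp=0$. The first ($m=1$) has $w_z=w_c$ and consists of two independent spinless wires \cite{FLS}. The second ($m=2$) has $w_z=0$ \cite{LSS}. Let $\delta=K^{-1}-1$. At $T=0$ the current in an infinite wire at voltage $V_\infty$ is
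\begin{equation}
I=\frac{e^2V_\infty}{\pi}\sum_{n\ge1}(-1)^{n+1}\frac{\Gamma(n/K)}{\Gamma(n)}\,
d_n\Big(\frac{V_\infty}{V_B}\Big)^{2n\delta/m},
\label{series}
\end{equation}
where $V_B$ is the scale set by the barrier and
\[
d_n=\frac{\Gamma(\frac32)}{\Gamma(\frac32+n\delta)}\quad(m=1),\qquad
d_n=\frac{\Gamma(\frac12)\Gamma(\frac32)}
{\Gamma(\frac{1+n\delta}2)\Gamma(\frac{3+n\delta}2)}\quad(m=2).
\]
In both cases the second coefficient divided by the square of the first is $-[1+2\delta+\sigma(2\delta/m)^2]+O(\delta^3)$. Define $\cT_V=\pi I/e^2V$, with $V$ the voltage between the leads. Continuity of the current and of the electrochemical potential at the contacts gives $V_\infty=V(1+\delta\,\cT_V)$ \cite{voltage}. Through order $\delta^2$ in the bracket, we obtain
\begin{equation}
\lambda_V=\frac{2\delta}{m}\ln V+{\rm const}
-\Big[\delta-\frac{2\delta^2}{m}+\sigma\frac{4\delta^2}{m^2}\Big]\cT_V+O(\cT_V^2).
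\label{lamV}
\end{equation}

Equation (\ref{poly}) holds for $\lambda_V$ as well. The difference $\lambda-\lambda_V$ is therefore linear in $\cT$ through second order, and the golden rule fixes it. For a correlator $s^{-2-y}$, the zero-temperature counterpart of Eq.~(\ref{avg}) is $(eV)^y/\Gamma(2+y)$. At $eV=2\pi T\exp(-\gamma_E)$, where $\gamma_E$ is Euler's constant, the ratio of the two is $1+\pi^2y^2/24+O(y^3)$. Thus $\lambda=\lambda_V+{\rm const}-(\pi^2/12)(2\delta/m)^2\cT$, which replaces $\sigma$ by $1$ in Eq.~(\ref{lamV}).

Now differentiate with respect to $l$. By Eq.~(\ref{form}), the coefficient of $\cT$ must equal $\gamma_1-\gamma_0+q$, where $\gamma_1-\gamma_0=2\delta^2/[m(1+\delta)]$. The terms of order $\delta^2$ agree, which tests Eq.~(\ref{form}) against both exact solutions. The next order gives
\begin{equation}
q=\frac{2\delta^3}{m}\Big(1-\frac2m+\frac4{m^2}\Big),
\end{equation}
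that is, $q=6u^3$ for $m=1$ \cite{spinless} and $q=u^3$ for $m=2$. Comparison with Eq.~(\ref{qgen}) yields $k_1=-1$ and $k_2=-\pi^2/6$.

Setting $w_c=-u$ and $w_{x,y,z}=w$ in Eqs.~(\ref{xyz}) and (\ref{qgen}), and using Eqs.~(\ref{form}), (\ref{etas}) and (\ref{gammas}), we arrive at our principal result:
\begin{align}
\frac{d}{dl}\ln\frac{\cT}{\cR}={}&(K-1)\cT+(1-K^{-1})\cR+3w+\Big(\frac{25}2-\pi^2\Big)w^3\nonumber\\
&+(\cT-\cR)\,w^2\Big[\frac32-3w+\Big(6-\frac{\pi^2}2\Big)(3w-u)\Big]\nonumber\\
&+\cT\cR\big[u^3-6u^2w+(24-2\pi^2)uw^2-(21-2\pi^2)w^3\big],
\label{main}\\
\frac{dw}{dl}={}&-2w^2-2w^3+\frac73w^4 .
\label{mainw}
\end{align}
The omitted terms are $O(\alpha^4\cT\cR+\alpha^2w^2)$ and $O(w^5)$, respectively. The first two coefficients of Eq.~(\ref{mainw}) are the standard ones \cite{Solyom}. As in the leading approximation, $G(T)$ is determined by three parameters. They are $K$ and the values of $w$ and $\cT$ at one reference temperature $T_1\ll D$.

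The truncation error does not accumulate on cooling. Suppose that $|u|$ and $w(T_1)>0$ are both of order $\alpha$. Then $\int w^2dl=O(\alpha)$. After an interval of $l$ of order $1/\alpha$, the flow is monotonic with $|d\lambda/dl|>|u|/4$. Since $\cT\cR\,d\lambda=d\cT$, it follows that $\int\cT\cR\,dl=O(1/\alpha)$ for every barrier. The remainder in Eq.~(\ref{main}) therefore integrates to $O(\alpha^3)$. So does the error $O(\alpha^2w^2)$ of $w$. These errors are not amplified, because the derivative of the right-hand side with respect to $\lambda$ is $O(\alpha^2\cT\cR)$. Given the three parameters, both $\cT$ and $\cR$ thus have relative accuracy $O(\alpha^3)$ at all $T<T_1$. The same estimate for the leading logarithm formula is $O(\alpha+\alpha^2l)$.

For $K<1$, the low-temperature limit of the solution is
\begin{equation}
G\propto T^{1/K-1}w^{-3/2}
\exp\Big[\frac94w-\frac{23}8w^2+\frac32\sigma w(w-2u)\Big].
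\end{equation}

The new terms have their largest effect on the position of the conductance maximum, which exists when $3w>u>0$ at high temperature. Denote the right-hand side of Eq.~(\ref{main}) by $B(w,\cT)$, and let $Y=\cT-\cR$. The condition $B=0$ reads
\begin{equation}
u=3w+6Yw^2+O(w^3).
\label{maxcond}
\end{equation}
The barrier changes the required value of $w$ only by $O(w^2)$. However, $w$ itself runs at the rate $-2w^2$, so $\ln T_{\max}$ shifts by an amount of order unity. On the curve $B=0$ we have $q=(24-4\pi^2)w^3$ and
\begin{equation}
\frac{\partial B}{\partial\cT}=12w^2\Big[1-\frac w2+\Big(1+\frac{\pi^2}3\Big)Yw\Big]+O(w^4),\qquad
\frac{\partial B}{\partial w}=3(1+Yw)+O(w^2).
\end{equation}
Together with Eq.~(\ref{mainw}), this gives $dl/d\cT=2-3w+(2\pi^2/3)Yw+O(w^2)$ along the curve. Integrating with $w\simeq u/3$, we find
\begin{equation}
\ln\frac{T_*}{T_{\max}}=(2-u)\,\cT_{\max}
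-\frac{2\pi^2}{9}\,u\,\cT_{\max}(1-\cT_{\max})+O(u^2).
\label{law}
\end{equation}
Here $T_*$ is the position of the maximum for a tunnel barrier and is a property of the wire alone. At weak interaction Eq.~(\ref{law}) becomes $T_{\max}=T_*\exp(-hG_{\max}/e^2)$. As the barrier is opened, the maxima move along a straight line of slope $-e^2/h$ in the $(\ln T,G)$ plane, and $T_{\max}$ drops by the factor $\exp2\approx7.4$. Each maximum is broad, with a width of order $1/u$ in $\ln T$, so the shift is easier to resolve at moderate interaction.

As an example, we find $T_*$ for a parabolic band and the potential $V_0\delta(x)$, with $\alpha=V_0/2\pi v_F$. We must first relate $r$ to the cutoff in the usual one-loop vertex. Give $w_z$ the form factor $e^{-|k|d}$ in the anisotropic model. Normal ordering of $\cos2\Phi$ multiplies the bare $w_\perp$ by $1-2w_z\ln(r/d)$. The one-loop vertex, with states within $E_0$ of the Fermi level omitted, has $\int_{E_0}^\infty dk\,e^{-kd}/k$ in place of the logarithm. The two agree for $E_0=\exp(-\gamma_E)/r$. This carries over to the isotropic point, since only one redefinition of the couplings exists at this order.

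Let $L=\ln(4E_F/E_0)$. The Cooper bubble gives the relative correction $-2\alpha L$ to both the backward vertex $g_1$ and the forward vertex $g_2$. The $2k_F$ particle-hole bubble gives $+\alpha L$ to $g_2$ only, and the zero-momentum bubbles vanish at finite frequency. The spin and charge velocities are $v_{s,c}=v_F(1\mp\alpha)$. Through second order,
\begin{equation}
w=\frac{g_1}{2\pi v_s}=\alpha+\alpha^2-2\alpha^2L,\qquad
u=\frac{2g_2-g_1}{2\pi v_c}=\alpha-\alpha^2 .
\end{equation}
Equation (\ref{mainw}) then integrates to $1/w+\ln(w/\alpha)=1/\alpha-1+2L+O(\alpha)$. At $Y=-1$, Eq.~(\ref{maxcond}) requires $1/w=3/\alpha+1+O(\alpha)$. Therefore
\begin{equation}
T_{\max}=\frac{2\sqrt3}{\pi}\,E_F
\exp\Big(\gamma_E-\frac1\alpha-\frac{hG_{\max}}{e^2}\Big)\big[1+O(\alpha)\big].
\label{Tmax}
\end{equation}
The leading logarithms determine only the term $-1/\alpha$ in this expression.

To summarize, we have derived the three-loop RG equation (\ref{main}) for the conductance of spin-$\frac12$ electrons with backscattering and a barrier of any strength. It relates the conductances at any two temperatures well below the bandwidth with a relative error cubic in the interaction. It also shows that the height and the temperature of the conductance maximum are tied together by the universal relation (\ref{law}).

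\begin{thebibliography}{99}
\bibitem{Kane} C. L. Kane and M. P. A. Fisher, Phys. Rev. B {\bf 46}, 15233 (1992); A. Furusaki and N. Nagaosa, Phys. Rev. B {\bf 47}, 4631 (1993).

\bibitem{MYG} K. A. Matveev, D. Yue, and L. I. Glazman, Phys. Rev. Lett. {\bf 71}, 3351 (1993); D. Yue, L. I. Glazman, and K. A. Matveev, Phys. Rev. B {\bf 49}, 1966 (1994).

\bibitem{FLS} P. Fendley, A. W. W. Ludwig, and H. Saleur, Phys. Rev. B {\bf 52}, 8934 (1995).

\bibitem{LSS} F. Lesage, H. Saleur, and P. Simonetti, Phys. Rev. B {\bf 56}, 7598 (1997). We use Eq.~(39) of cond-mat/9703220, with $g_\rho=2K$.

\bibitem{AW} D. N. Aristov and P. W\"olfle, Europhys. Lett. {\bf 82}, 27001 (2008); Phys. Rev. B {\bf 80}, 045109 (2009).

\bibitem{LT} S. Lukyanov, Nucl. Phys. B {\bf 522}, 533 (1998); S. Lukyanov and V. Terras, Nucl. Phys. B {\bf 654}, 323 (2003).

\bibitem{junctions} S. Lal, S. Rao, and D. Sen, Phys. Rev. B {\bf 66}, 165327 (2002); D. Giuliano and A. Nava, Phys. Rev. B {\bf 92}, 125138 (2015).

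\bibitem{fRG} S. Andergassen, T. Enss, V. Meden, W. Metzner, U. Schollw\"ock, and K. Sch\"onhammer, Phys. Rev. B {\bf 73}, 045125 (2006).

\bibitem{Majorana} V. J. Emery and S. Kivelson, Phys. Rev. B {\bf 46}, 10812 (1992); J. M. Maldacena and A. W. W. Ludwig, Nucl. Phys. B {\bf 506}, 565 (1997). A Majorana form of the spin part of the barrier is also used in Ref.~\cite{LSS}.

\bibitem{leads} D. L. Maslov and M. Stone, Phys. Rev. B {\bf 52}, R5539 (1995); I. Safi and H. J. Schulz, Phys. Rev. B {\bf 52}, R17040 (1995).

\bibitem{Zam} Al. B. Zamolodchikov, Int. J. Mod. Phys. A {\bf 10}, 1125 (1995).

\bibitem{check} The substitution $w=g/2-13g^3/48$ turns Eq.~(\ref{mainw}) into $dg/dl=-g^2/(1-g/2)+O(g^5)$ and gives $\eta_N=-g/2+3g^2/8-g^3/8$. The staggered spin correlator is then proportional to $r^{-1}g^{-1/2}(1+5g/8+5g^2/128)$. This is the series of Lukyanov and Terras \cite{LT} with their auxiliary parameter $c=-\frac12$.

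\bibitem{voltage} R. Egger and H. Grabert, Phys. Rev. B {\bf 58}, 10761 (1998); A. Koutouza, F. Siano, and H. Saleur, cond-mat/0007037.

\bibitem{spinless} The three-loop coefficient depends on the definition of the conductance. For a wire without leads, with the conductance normalized to its ballistic value, $\lambda$ is shifted by $u$ and $q=6u^3$ becomes $4u^3$. This corresponds to the value $c_3=\frac14$ used in Ref.~\cite{AW}; see also S. L. Lukyanov and P. Werner, J. Stat. Mech. (2007) P06002.

\bibitem{Solyom} J. S\'olyom, Adv. Phys. {\bf 28}, 201 (1979).
\end{thebibliography}
\end{document}
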